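\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clry}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdiv}{div}

\begin{document}

\title[A short proof of the Kenig--Salo theorems]{A short proof of the Kenig--Salo theorems on the Calder\'on problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

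\begin{abstract}
Kenig and Salo showed that, on a conformally transversally anisotropic manifold, partial Cauchy data determine attenuated integrals of the potential over transversal geodesics and broken rays. We give a short self-contained proof. The Carleman estimate comes from two applications of Rellich's identity, with no convexification. Orthogonal projection replaces the construction of correction terms. Reflected Gaussian beams are needed only to leading order, and an average over the frequency disposes of all self-intersections. The method also removes the additional assumption on the data that was required for broken rays.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

The subject of this article is the recovery of a potential from measurements on part of the boundary. Let $(M,g)$ be a compact Riemannian manifold of dimension $n \geq 3$ with smooth boundary, and let $q \in C(M)$ be complex valued. For open sets $\Gamma_D, \Gamma_N \subset \partial M$ put
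\begin{align*}
C_{g,q}^{\Gamma_D,\Gamma_N} = \{ (u|_{\Gamma_D}, \partial_{\nu} u|_{\Gamma_N}) \,;\ & u \in L^2(M), \ (-\Delta_g+q)u = 0, \\
 & \supp(u|_{\partial M}) \subset \Gamma_D \}.
\end{align*}
The traces exist in $H^{-1/2}(\partial M)$ and $H^{-3/2}(\partial M)$ whenever $u, \Delta_g u \in L^2(M)$, and such a function lies in $H^2(M)$ if its Dirichlet trace is zero (see \cite{BU}). The question is how much of $q$ this set determines. Zero is allowed to be a Dirichlet eigenvalue.

In Euclidean domains there are two classical methods: the boundary Carleman estimates of Bukhgeim and Uhlmann \cite{BU} and of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}, and the reflection argument of Isakov \cite{I}. Kenig and Salo \cite{KS} brought them together in the geometric setting of \cite{DKSaU}. They showed that a part of the boundary which is conformally flat in one direction needs no measurements, provided that one can invert a ray transform. Their proof has three main components:
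\begin{enumerate}
\item a Carleman estimate for a twice modified weight, proved by commutator estimates;
\item a solvability theorem, with $L^2$ Dirichlet data prescribed on parameter dependent subsets of $\partial M$;
\item for broken rays, Gaussian beams of arbitrarily high order with matching boundary jets, together with a study of self-intersections and a nonstationary phase argument.
\end{enumerate}

Here each component is replaced by something more elementary.
\begin{enumerate}
\item The weight stays linear. Rellich's identity for $\partial_{x_1}$ gives the estimate of \cite{BU}. The same identity for a normal vector field then controls the Neumann trace on the whole boundary, including the flat part.
\item No boundary value problem is solved for a correction term. We bound the $L^2$ distance from an arbitrary function to the space of $H^2$ solutions with the right boundary support. This yields a single inequality, Proposition \ref{prop_product}, from which all the results follow.
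\item That inequality tolerates errors of size $o(\tau)$ in the equation and $o(1)$ on the boundary. A quadratic phase with one amplitude is therefore enough, and a reflection is just a jump in a linear ODE. Self-intersections are never examined, because averaging over the frequency separates distinct times along the ray.
\end{enumerate}
No result of \cite{KS} is used. Apart from textbook elliptic theory and Riemannian geometry, we quote only the injectivity of the ray transform on simple manifolds, and only for Theorem \ref{thm_global}.

Many of the ingredients are known. The survey \cite{KS2} presents the Euclidean case of \cite{KS}, and Imanuvilov and Yamamoto \cite{IY} independently treated cylinders. Expanding the square and using the Poincar\'e inequality is the method of \cite{BU}; a version on product manifolds is in \cite{FLL}. Li and L\"u \cite{LL} rederived the Carleman estimate of \cite{KS} from a pointwise weighted identity. Our duality argument is of the type used for Runge approximation \cite{Lax}, and orthogonal projections appear in partial data problems in \cite{NS}, \cite{A}. The quasimodes on simple manifolds are those of \cite{DKSaU}, \cite{KS}. That an error $o(\tau)$ suffices for full data, and the removal of the attenuation by differentiation, are in \cite{DKLS}. Gaussian beams, their reflection and the linearization of the Riccati equation are classical \cite{BB}, \cite{Ra}, \cite{KKL}. Recent preprints on local data, such as \cite{UW} and \cite{O}, work under different hypotheses and play no role here.

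Section \ref{sec_results} contains the statements. Sections \ref{sec_carleman} and \ref{sec_approx} prove the basic inequality, and Section \ref{sec_simple} applies it on simple manifolds. Sections \ref{sec_beams} and \ref{sec_broken} treat broken rays and do not depend on Section \ref{sec_simple}.

\section{Statement of results} \label{sec_results}

We keep the setting and the numbering of the theorems of \cite{KS}.

\begin{definition}
The manifold $(M,g)$ is \emph{conformally transversally anisotropic} (CTA) if
$$
M \subset \mR \times M_0, \qquad g = c(e \oplus g_0), \qquad M_0 \subset \hat{M}_0^{\rm int},
$$
where $(M_0,g_0)$ and $(\hat{M}_0,g_0)$ are compact $(n-1)$-manifolds with smooth boundary, $e$ is the Euclidean metric on $\mR$, and $c$ is smooth and positive. It is \emph{admissible} if, in addition, $\hat{M}_0$ is simple. This means that $\partial \hat{M}_0$ is strictly convex and that every $\exp_p$ maps its maximal domain diffeomorphically onto $\hat{M}_0$.
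\end{definition}

Points are written $x = (x_1,x')$. The boundary splits into the sets $\partial M_{\pm} = \{ \pm \partial_{\nu} x_1 > 0 \}$ and $\partial M_{\rm tan} = \{ \partial_{\nu} x_1 = 0 \}$. Let $E \subset \partial M_0$ be open and nonempty, and put $R = \partial M_0 \setminus E$. Let $\Gamma_i$ be a closed subset of $\partial M_{\rm tan} \cap (\mR \times R)$, and put $\Gamma_a = \partial M_{\rm tan} \setminus \Gamma_i$. The hypothesis on $q_1, q_2 \in C(M)$ and on the open sets $\Gamma_D, \Gamma_N$ is
\begin{equation} \label{hyp}
\Gamma_D \supset \partial M_- \cup \Gamma_a, \quad \Gamma_N \supset \partial M_+ \cup \Gamma_a, \quad C_{g,q_1}^{\Gamma_D,\Gamma_N} = C_{g,q_2}^{\Gamma_D,\Gamma_N}.
\end{equation}
We write $f = c(q_1-q_2)$, extended by zero outside $M$, and
$$
f_{\lambda}(x') = \int_{\mR} e^{-2i\lambda x_1} f(x_1,x') \,dx_1, \qquad \lambda \in \mR.
$$

\begin{definition}
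A \emph{nontangential broken ray} is a continuous curve $\gamma: [0,L] \to M_0$, with times $0 = t_0 < \dots < t_{N+1} = L$, such that:
\begin{itemize}
\item[(a)] on each $(t_j,t_{j+1})$ it is a unit speed geodesic in $M_0^{\rm int}$;
\item[(b)] it meets $\partial M_0$ transversally at every $t_j$;
\item[(c)] at $t_1, \dots, t_N$ its velocity is reflected in the tangent space of $\partial M_0$.
\end{itemize}
If $N = 0$ we call $\gamma$ a \emph{nontangential geodesic}.
\end{definition}

Unlike \cite{KS}, we do not require the reflection points to be distinct. The identity to be proved is
\begin{equation} \label{conclusion}
\int_0^L e^{-2\lambda t} f_{\lambda}(\gamma(t)) \,dt = 0 \quad \text{for all } \lambda \in \mR.
\end{equation}

\begin{thm} \label{thm_geodesics}
If $(M,g)$ is admissible and \eqref{hyp} holds, then \eqref{conclusion} holds for every nontangential geodesic with endpoints on $E$.
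\end{thm}

Let $O \subset M_0 \setminus R$ be open in $M_0$. We say that the \emph{local ray transform is injective} on $O$ if a bounded function on $M_0$, continuous off $R$, must vanish on $O$ as soon as it has zero integral over every nontangential geodesic contained in $O$.

\begin{thm} \label{thm_local}
In the situation of Theorem \ref{thm_geodesics}, if the local ray transform is injective on $O$, then $q_1 = q_2$ in $M \cap (\mR \times O)$.
\end{thm}

\begin{remark}
In \cite{KS} injectivity is defined for functions in $C(M_0)$. It is then applied to $f_0$, which is not known to be continuous at points of $R$. We have stated the hypothesis in the form in which it is used, there as well as here. If $\overline{O} \cap R = \emptyset$, a cutoff shows that the two forms are equivalent. The other theorems are not affected by this point.
\end{remark}

\begin{thm} \label{thm_global}
Let $(M,g)$ be admissible, let $\partial M_{\rm tan}$ have measure zero in $\partial M$, and let $q_1,q_2 \in C(M)$. If $C_{g,q_1}^{\partial M_-,\partial M_+} = C_{g,q_2}^{\partial M_-,\partial M_+}$, then $q_1 = q_2$.
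\end{thm}

\begin{thm} \label{thm_broken}
Let $(M,g)$ be CTA, and let \eqref{hyp} hold with $\Gamma_D = \Gamma_N$ a neighborhood of $\overline{\partial M_+ \cup \partial M_- \cup \Gamma_a}$. Then \eqref{conclusion} holds for every nontangential broken ray with endpoints on $E$.
\end{thm}

It is noted in \cite[Section 2.5]{KS2} that the extra assumption on $\Gamma_D$ and $\Gamma_N$ could be removed in many cases. A short additional argument removes it in all cases. We have not found the following statement in the literature. It is not needed for the four theorems above.

\begin{thm} \label{thm_sharp}
The conclusion of Theorem \ref{thm_broken} holds on every CTA manifold under \eqref{hyp} alone.
\end{thm}

\section{Carleman estimate} \label{sec_carleman}

From now on, unless $g$ is indicated, geometric quantities on $M$ refer to the product metric $e \oplus g_0$. Thus $\Delta = \partial_1^2 + \Delta_{g_0}$. We write $\nu_1 = \partial_{\nu} x_1$, and $\norm{\,\cdot\,}$, $(\,\cdot\,,\,\cdot\,)$ for the norm and inner product of $L^2(M)$. For $q \in L^{\infty}(M)$ and real $\tau$, set
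$$
P_{q,\tau} = e^{\tau x_1}(-\Delta+q)e^{-\tau x_1} = -\Delta - \tau^2 + 2\tau \partial_1 + q.
$$
The formal transpose of this operator is $P_{q,-\tau}$.

If $X$ is a smooth real vector field and $w \in H^2(M) \cap H^1_0(M)$, Rellich's identity \cite{Re} reads
\begin{multline} \label{rellich}
2 \re ((\Delta+\tau^2) w, Xw) = \int_{\partial M} \langle X,\nu \rangle \abs{\partial_{\nu} w}^2 \,dS \\
 + \int_M \Big[ (\mdiv X)(\abs{\nabla w}^2 - \tau^2 \abs{w}^2) - 2 \re \langle \nabla_{\nabla w} X, \nabla \bar{w} \rangle \Big] \,dV.
\end{multline}
It follows by integrating by parts twice, since $\nabla w = (\partial_{\nu} w)\nu$ on $\partial M$.

\begin{prop} \label{prop_carleman}
There are $C, \tau_0 > 0$ with the following property. If $\abs{\tau} \geq \tau_0$ and $w \in H^2(M) \cap H^1_0(M)$ satisfies $\partial_{\nu} w = 0$ on $\{ \tau \nu_1 < 0 \}$, then
$$
\abs{\tau} \norm{w} + \norm{(1+\abs{\tau \nu_1})^{1/2} \partial_{\nu} w}_{L^2(\partial M)} \leq C \norm{P_{q,-\tau} w}.
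$$
\end{prop}
\begin{proof}
Put $A = \norm{P_{0,-\tau} w}$. The field $X = \partial_1$ is parallel, so \eqref{rellich} gives
$$
A^2 = \norm{(\Delta+\tau^2)w}^2 + 4\tau^2 \norm{\partial_1 w}^2 + 2 \int_{\partial M} \tau \nu_1 \abs{\partial_{\nu} w}^2 \,dS.
$$
The last integrand is nonnegative by assumption. Since $\norm{w} \leq C \norm{\partial_1 w}$ by the Poincar\'e inequality in $x_1$, we get
$$
\norm{(\Delta+\tau^2)w} + \abs{\tau} \norm{w} + \norm{\abs{\tau \nu_1}^{1/2} \partial_{\nu} w}_{L^2(\partial M)} \leq CA.
$$
Hence also $\norm{\nabla w}^2 = \tau^2 \norm{w}^2 - ((\Delta+\tau^2)w,w) \leq CA^2$ for $\abs{\tau} \geq 1$. Now use \eqref{rellich} with a field $X$ equal to $\nu$ on $\partial M$. Every interior term is at most $CA^2$, so $\norm{\partial_{\nu} w}_{L^2(\partial M)} \leq CA$. Finally, $A \leq \norm{P_{q,-\tau} w} + CA/\abs{\tau}$, and the last term is absorbed when $\abs{\tau}$ is large.
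\end{proof}

\section{Approximation by solutions} \label{sec_approx}

For an open set $\Gamma \subset \partial M$, let
$$
\mathcal{S}(q,\Gamma) = \{ u \in H^2(M) \,;\, (-\Delta+q)u = 0, \ \supp(u|_{\partial M}) \subset \Gamma \}.
$$

\begin{prop} \label{prop_distance}
Let $\abs{\tau} \geq \tau_0$ and $\Gamma \supset \{ \tau \nu_1 < 0 \}$. The $L^2(M)$ distance from any $m \in C^{\infty}(M)$ to $e^{\tau x_1} \mathcal{S}(q,\Gamma)$ is at most
$$
C \left( \abs{\tau}^{-1} \norm{P_{q,\tau} m} + \norm{(1+\abs{\tau \nu_1})^{-1/2} m}_{L^2(\partial M \setminus \Gamma)} \right).
$$
\end{prop}
\begin{proof}
It suffices to bound $\abs{\int_M mr \,dV}$ by this quantity when $\norm{r} = 1$ and $\int_M e^{\tau x_1} r u \,dV = 0$ for all $u \in \mathcal{S}(q,\Gamma)$. We claim that there is $z \in H^2(M) \cap H^1_0(M)$ with
\begin{equation} \label{dual}
(-\Delta+q)z = e^{\tau x_1} r, \qquad \partial_{\nu} z|_{\Gamma} = 0.
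\end{equation}

Let $\mathcal{K} \subset \mathcal{S}(q,\Gamma)$ be the finite dimensional Dirichlet kernel of $-\Delta+q$. By the Fredholm alternative, the first equation in \eqref{dual} has a solution $z \in H^2 \cap H^1_0$. For the same reason, $\phi \in C^{\infty}_c(\Gamma)$ is the trace of some $u \in \mathcal{S}(q,\Gamma)$ whenever $\int_{\Gamma} \phi \,\partial_{\nu} k \,dS = 0$ for all $k \in \mathcal{K}$. For such $\phi$, Green's formula gives
$$
\int_{\Gamma} \phi \,\partial_{\nu} z \,dS = -\int_M u \,(-\Delta+q)z \,dV = 0.
$$
A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. Thus $\partial_{\nu} z = \partial_{\nu} k$ on $\Gamma$ for some $k \in \mathcal{K}$, and $z-k$ satisfies \eqref{dual}.

With $z$ as in \eqref{dual}, the function $w = e^{-\tau x_1} z$ solves $P_{q,-\tau} w = r$ and has $\partial_{\nu} w|_{\Gamma} = 0$. Therefore
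$$
\int_M mr \,dV = \int_M (P_{q,\tau} m) w \,dV - \int_{\partial M \setminus \Gamma} m \,\partial_{\nu} w \,dS.
$$
The Cauchy--Schwarz inequality and Proposition \ref{prop_carleman} finish the proof.
\end{proof}

We return to the inverse problem. Put $\tilde{q}_j = c q_j - c^{\frac{n+2}{4}} \Delta_g c^{-\frac{n-2}{4}}$. The conformal change formula is
\begin{equation} \label{conformal}
c^{\frac{n+2}{4}}(-\Delta_g+q_j)(c^{-\frac{n-2}{4}} u) = (-\Delta+\tilde{q}_j)u.
\end{equation}
For $\tau > 0$, we measure boundary errors by
$$
\norm{m}_{Z,\tau}^2 = \int_Z \frac{\abs{m}^2}{1+\tau\abs{\nu_1}} \,dS, \qquad Z = \partial M \setminus (\Gamma_D \cap \Gamma_N).
$$

\begin{prop} \label{prop_product}
Assume that $\Gamma_D \supset \partial M_-$, $\Gamma_N \supset \partial M_+$ and $C_{g,q_1}^{\Gamma_D,\Gamma_N} = C_{g,q_2}^{\Gamma_D,\Gamma_N}$. Then for all large $\tau$ and all $m_1, m_2 \in C^{\infty}(M)$,
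\begin{align*}
\Big| \int_M f m_1 m_2 \,dV \Big| &\leq C \left( \tau^{-1} \norm{P_{\tilde{q}_1,\tau} m_1} + \norm{m_1}_{Z,\tau} \right) \norm{m_2} \\
 &\quad + C \left( \tau^{-1} \norm{P_{\tilde{q}_2,-\tau} m_2} + \norm{m_2}_{Z,\tau} \right) \norm{m_1},
\end{align*}
where $C$ is independent of $\tau$, $m_1$ and $m_2$.
\end{prop}
\begin{proof}
Let $\tilde{u}_1 \in \mathcal{S}(\tilde{q}_1,\Gamma_D)$ and $\tilde{u}_2 \in \mathcal{S}(\tilde{q}_2,\Gamma_N)$. By \eqref{conformal}, $u_j = c^{-\frac{n-2}{4}} \tilde{u}_j$ solves $(-\Delta_g+q_j)u_j = 0$. Choose a solution $u$ of $(-\Delta_g+q_2)u = 0$ with the same partial Cauchy data as $u_1$. Then $z = u-u_1$ lies in $H^2 \cap H^1_0$, satisfies $\partial_{\nu} z|_{\Gamma_N} = 0$, and solves $(-\Delta_g+q_2)z = (q_1-q_2)u_1$. Integrating against $u_2$ gives the usual identity
$$
\int_M f \tilde{u}_1 \tilde{u}_2 \,dV = \int_M (q_1-q_2) u_1 u_2 \,dV_g = 0.
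$$

Let $m_1'$ and $m_2'$ be the orthogonal projections of $m_1$ and $m_2$ onto the $L^2$ closures of $e^{\tau x_1} \mathcal{S}(\tilde{q}_1,\Gamma_D)$ and $e^{-\tau x_1} \mathcal{S}(\tilde{q}_2,\Gamma_N)$, respectively. The identity shows that $\int_M f m_1' m_2' \,dV = 0$. Now write
$$
m_1 m_2 - m_1' m_2' = (m_1-m_1')m_2 + m_1'(m_2-m_2'),
$$
note that $\norm{m_1'} \leq \norm{m_1}$, and apply Proposition \ref{prop_distance} with $\tau$ and $-\tau$.
\end{proof}

\begin{clry} \label{cor_quasimode}
Make the assumptions of Proposition \ref{prop_product}. Fix $\zeta \in \mC$, and put $\lambda = \im \zeta$ and $s = \tau+\zeta$. Suppose that $v = v_{\tau} \in C^{\infty}(M_0)$ satisfies
$$
\norm{v}_{L^2(M_0)} = O(1), \quad \norm{(\Delta_{g_0}+s^2)v}_{L^2(M_0)} = o(\tau), \quad \norm{v}_{Z,\tau} = o(1)
$$
along a sequence $\tau \to \infty$. Then $\int_{M_0} f_{\lambda} \abs{v}^2 \,dV_{g_0} \to 0$ along this sequence.
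\end{clry}
\begin{proof}
Take $m_1 = e^{-\zeta x_1} v$ and $m_2 = e^{\bar{\zeta} x_1} \bar{v}$. Then $m_1 m_2 = e^{-2i\lambda x_1} \abs{v}^2$, and
\begin{align*}
P_{\tilde{q}_1,\tau} m_1 &= e^{-\zeta x_1}(-\Delta_{g_0} - s^2 + \tilde{q}_1)v, \\
P_{\tilde{q}_2,-\tau} m_2 &= e^{\bar{\zeta} x_1}(-\Delta_{g_0} - \bar{s}^2 + \tilde{q}_2)\bar{v}. \qedhere
\end{align*}
\end{proof}

The extension of $f$ by zero may jump across $\partial M$. To reach every ray, and not just almost every ray, we need to know that $f_{\lambda}$ is nevertheless continuous.

\begin{lemma} \label{lemma_continuity}
Assume \eqref{hyp}. For any $\psi \in C(\mR)$, the bounded function $x' \mapsto \int \psi(x_1) f(x_1,x') \,dx_1$ is continuous on $M_0 \setminus R$.
\end{lemma}
\begin{proof}
We first show that $f(p) = 0$ for $p = (p_1,p') \in \Gamma_D \cap \Gamma_N$. Fix a large $\tau$ and a neighborhood $U$ of $p$, disjoint from $Z$, on which $\abs{x_1-p_1}$ and $\abs{f-f(p)}$ are at most $1/\tau$. Let $\eta \in C^{\infty}(M)$ be real, equal to $0$ near $p$ and to $1$ outside $U$.

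The real harmonic functions $h \in C^{\infty}(M)$ with $\eta h|_{\partial M} = 0$ form an infinite dimensional space. Take an $L^2$-orthonormal sequence $h_k$ in it. Testing $\Delta h_k = 0$ against $\eta^2 h_k$ gives $\norm{\nabla(\eta h_k)} = \norm{h_k \nabla \eta} \leq C$. Since $h_k \to 0$ weakly, compactness yields $\eta h_k \to 0$ in $L^2$. So the mass of $h_k$ concentrates in $U$.

Apply Proposition \ref{prop_product} to $m_1 = e^{\tau(x_1-p_1)} h_k$ and $m_2 = e^{-\tau(x_1-p_1)} h_k$. These functions vanish on $Z$, the two operators act on them as multiplication by $\tilde{q}_1$ and $\tilde{q}_2$, and $\limsup_k \norm{m_j} \leq e$. Letting $k \to \infty$ gives $\abs{f(p)} \leq C/\tau$. Hence $f(p) = 0$.

Now let $x' \notin R$. Points of $\partial M_{\rm tan}$ on the line $\mR \times \{x'\}$ belong to $\Gamma_a$, where $f = 0$. So the extension of $f$ can be discontinuous on this line only where the line crosses $\partial M$ transversally. There are at most countably many such points, and dominated convergence applies.
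\end{proof}

\section{Uniqueness on simple manifolds} \label{sec_simple}

Let $\hat{M}_0$ be simple, and let $(r,\theta)$ be polar normal coordinates centered at $\omega \in \hat{M}_0 \setminus M_0$. Write $dV_{g_0} = \rho \,dr \,d\theta$. For a smooth function $b(\theta)$ and $s = \tau+i\lambda$, put
$$
v = e^{isr} \rho^{-1/2} b(\theta) \in C^{\infty}(M_0).
$$
Since $\abs{dr} = 1$ and $\Delta_{g_0} r = \partial_r \log \rho$, we have
$$
(\Delta_{g_0}+s^2)v = e^{isr} \Delta_{g_0}(\rho^{-1/2} b) = O(1).
$$
The modulus $\abs{v}$ is independent of $\tau$, so dominated convergence gives
$$
\norm{v}_{Z,\tau}^2 \to \int_{Z \cap \partial M_{\rm tan}} \abs{v}^2 \,dS.
$$
If this limit is zero, Corollary \ref{cor_quasimode} says that
\begin{equation} \label{polar}
\iint e^{-2\lambda r} f_{\lambda}(r,\theta) \abs{b(\theta)}^2 \,dr \,d\theta = 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_geodesics}]
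Extend $\gamma$ to $[-\eps,L+\eps]$ so that the added points lie outside $M_0$, and take $\omega = \gamma(-\eps)$. Then $\gamma(t) = (t+\eps,\theta_0)$ for some $\theta_0$. If $b$ is supported close to $\theta_0$, the sector $\{ r \leq L+2\eps, \ \theta \in \supp b \}$ misses $R$, and its far end lies outside $M_0$. We may therefore redefine $v$ as zero for $r > L+2\eps$ without affecting its smoothness on $M_0$ or the estimates above.

Now $v = 0$ on $Z \cap \partial M_{\rm tan} \subset \Gamma_i$. Hence \eqref{polar} holds, with $r$ restricted to $(0,L+2\eps)$. By Lemma \ref{lemma_continuity} and dominated convergence, the integral in $r$ is continuous at $\theta = \theta_0$. Letting $\abs{b}^2$ tend to the Dirac mass at $\theta_0$ gives \eqref{conclusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
We follow the argument of \cite{DKLS}, \cite{KS}. A nontangential geodesic in $O$ has endpoints on $E$. Differentiating \eqref{conclusion} $k$ times at $\lambda = 0$ gives
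$$
\int_0^L \int_{\mR} (x_1-it)^k f(x_1,\gamma(t)) \,dx_1 \,dt = 0.
$$
Let $\phi_k = \int x_1^k f \,dx_1$. If $\phi_0, \dots, \phi_{k-1}$ vanish on $O$, this identity reads $\int_{\gamma} \phi_k = 0$. Then $\phi_k|_O = 0$ by Lemma \ref{lemma_continuity} and injectivity. Thus all moments of $f(\,\cdot\,,x')$ vanish for $x' \in O$. Since $f$ has compact support and is continuous on $M$, it vanishes on $M \cap (\mR \times O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Here \eqref{polar} holds for all $\omega \in \partial \hat{M}_0$, all $b$ and all $\lambda$. Differentiate in $\lambda$ as above. If $\phi_0, \dots, \phi_{k-1}$ vanish almost everywhere, then $\phi_k$ has zero integral over almost every geodesic of $\hat{M}_0$. On a simple manifold, a bounded function with this property and with compact support in the interior is zero almost everywhere (\cite{StU}, \cite[Section 5]{DKS}). So all $\phi_k$ vanish almost everywhere, and $f = 0$.
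\end{proof}

\section{Quasimodes along broken rays} \label{sec_beams}

Fix a nontangential broken ray $\gamma$ with endpoints on $E$, and put $d = n-2$. We construct the beam on an abstract union of tubes, where the ray does not intersect itself, and push it forward to $M_0$.

\subsection{Tubes}

Choose an orthonormal frame $e_1, \dots, e_d$ of $\dot{\gamma}^{\perp}$ that is parallel on each segment and is reflected together with $\dot{\gamma}$ at $t_1, \dots, t_N$. Extend the segment $\gamma|_{[t_j,t_{j+1}]}$ and its frame slightly in $\hat{M}_0$, call the extension $\gamma_j$, and let
$$
F_j(t,y) = \exp_{\gamma_j(t)}(y^{\alpha} e_{\alpha}(t)), \qquad y \in \mR^d, \ \abs{y} < \delta.
$$
For small $\delta$ this is a local diffeomorphism. By transversality,
$$
T_j := F_j^{-1}(M_0) = \{ \abs{y} < \delta, \ \alpha_j(y) \leq t \leq \beta_j(y) \},
$$
where $\alpha_j, \beta_j$ are smooth, $\alpha_j(0) = t_j$ and $\beta_j(0) = t_{j+1}$. Only the two ends of $T_j$ are mapped into $\partial M_0$. After shrinking $\delta$, the first end of $T_0$ and the last end of $T_N$ are mapped into $E$, and $F_j$ is injective on each piece of $T_j$ of length $\delta$ in $t$.

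Let $T$ be the disjoint union of the $T_j$ and $F: T \to M_0$ the resulting map, and give $T$ the metric $F^* g_0$. The number of points in a fiber of $F$ is bounded. Hence the operator
$$
F_* B(x') = \sum_{F(p) = x'} B(p)
$$
is bounded on $L^2$. It maps $C^{\infty}_c(T)$ to $C^{\infty}(M_0)$ and commutes with the Laplacian, since $F$ is a local isometry.

The $(t,y)$ are Fermi coordinates. Thus the metric is Euclidean up to $O(\abs{y}^2)$, and for a real symmetric matrix $Q(t)$ we have
\begin{equation} \label{fermi}
\abs{dt}^2 = 1 + Q(t)y \cdot y + O(\abs{y}^3).
\end{equation}

For $1 \leq j \leq N$ there are two coordinate systems near $\gamma(t_j)$, namely $(t^-,y^-)$ from $T_{j-1}$ and $(t^+,y^+)$ from $T_j$. Their differentials at $\gamma(t_j)$ differ by a reflection that fixes the tangent space of $\partial M_0$. So their restrictions to $\partial M_0$ agree to first order. Using $y = y^-$ as a coordinate on $\partial M_0$, we obtain
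\begin{equation} \label{lens}
y^+ = y + O(\abs{y}^2), \qquad t^+ = t^- + \tfrac{1}{2} S_j y \cdot y + O(\abs{y}^3) \quad \text{on } \partial M_0,
\end{equation}
for some real symmetric matrix $S_j$.

\subsection{The beam}

Let the complex $d \times d$ matrix $Y(t)$ solve $\ddot{Y} + QY = 0$ on each tube, with $Y(0) = I$, $\dot{Y}(0) = iI$ and the jump conditions
$$
Y^+ = Y^-, \qquad \dot{Y}^+ = \dot{Y}^- - S_j Y^- \qquad \text{at } t = t_j.
$$
Since $Q$ and $S_j$ are real and symmetric, both the equation and the jumps preserve the Wronskians
$$
Y^T \dot{Y} - \dot{Y}^T Y = 0, \qquad Y^* \dot{Y} - \dot{Y}^* Y = 2iI.
$$
The second relation shows that $Y$ is invertible, and the first that $H = \dot{Y} Y^{-1}$ is symmetric. The second then gives $\im H = (YY^*)^{-1} > 0$. Let $a = (\det Y)^{-1/2}$, with the branch chosen continuously along the whole ray. Then
\begin{equation} \label{odes}
\dot{H} + H^2 + Q = 0, \qquad 2\dot{a} + (\tr H) a = 0, \qquad \abs{a}^2 = (\det \im H)^{1/2},
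\end{equation}
and at $t_j$ we have $H^+ = H^- - S_j$ and $a^+ = a^-$.

Fix $\chi \in C^{\infty}_c(\{\abs{y} < 1\})$ with $0 \leq \chi \leq 1$ and $\chi = 1$ near $0$, and let $\eps \ll \delta$. On $T_j$ define
$$
\Theta = t + \tfrac{1}{2} H(t) y \cdot y, \qquad B_{\tau} = (-1)^j (\tau/\pi)^{d/4} e^{i\tau \Theta} a(t) \chi(y/\eps).
$$
With constants $C, \kappa > 0$ independent of $\tau$ and $\eps$,
\begin{equation} \label{gauss}
\abs{B_{\tau}} \leq C \tau^{d/4} e^{-\kappa \tau \abs{y}^2}.
\end{equation}

\begin{prop} \label{prop_beam}
For fixed $\zeta \in \mC$ and $s = \tau+\zeta$, the function $v_{\tau,\zeta} = F_*(e^{i\zeta t} B_{\tau})$ satisfies, as $\tau \to \infty$,
\begin{gather*}
\norm{v_{\tau,\zeta}}_{L^2(M_0)} = O(1), \qquad \norm{(\Delta_{g_0}+s^2)v_{\tau,\zeta}}_{L^2(M_0)} = O(\tau^{1/2}), \\
\norm{v_{\tau,\zeta}}_{L^2(R)} = O(\tau^{-1/2}).
\end{gather*}
\end{prop}
\begin{proof}
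All three bounds rest on the fact that $\tau^{d/4} \abs{y}^k e^{-\kappa \tau \abs{y}^2}$ has norm $O(\tau^{-k/2})$ in $L^2(\mR^d)$. The first is the case $k=0$.

Put $A = e^{i\zeta t} a \chi(y/\eps)$. On $T$,
\begin{multline*}
e^{-i\tau\Theta}(\Delta+s^2)(e^{i\tau\Theta} A) = \tau^2 (1 - \langle d\Theta,d\Theta \rangle) A \\
 + \tau \big( 2i \langle d\Theta,dA \rangle + i (\Delta \Theta) A + 2\zeta A \big) + (\Delta+\zeta^2)A.
\end{multline*}
By \eqref{fermi} and \eqref{odes},
$$
\langle d\Theta,d\Theta \rangle = 1 + (Q + \dot{H} + H^2)y \cdot y + O(\abs{y}^3) = 1 + O(\abs{y}^3).
$$
On the axis $y = 0$ we have $\Delta \Theta = \tr H$, so there the coefficient of $\tau$ equals $i e^{i\zeta t}(2\dot{a} + (\tr H)a) = 0$. The whole expression is thus $O(\tau^2 \abs{y}^3 + \tau \abs{y} + 1)$, which gives the second bound.

On $R$ the function $v_{\tau,\zeta}$ is a sum of $N$ terms, one for each reflection. The $j$th term is supported near $\gamma(t_j)$ and equals
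$$
\pm (\tau/\pi)^{d/4} \big( e^{i\tau \Theta^+} A^+ - e^{i\tau \Theta^-} A^- \big).
$$
On $\partial M_0$, \eqref{lens} and the jump conditions give
$$
\Theta^+ - \Theta^- = \tfrac{1}{2}(S_j + H^+(t_j) - H^-(t_j))y \cdot y + O(\abs{y}^3) = O(\abs{y}^3),
$$
and $A^+ - A^- = O(\abs{y})$. Moreover $\im \Theta^{\pm} \geq \kappa \abs{y}^2$, after decreasing $\kappa$. So the $j$th term is $O(\tau^{d/4} e^{-\kappa \tau \abs{y}^2}(\tau \abs{y}^3 + \abs{y}))$, which gives the third bound.
\end{proof}

\section{Recovering integrals over broken rays} \label{sec_broken}

Under \eqref{hyp}, the set $Z \cap \partial M_{\rm tan}$ is a bounded subset of $\mR \times R$. On it, the surface measures of $\partial M$ and of $\mR \times \partial M_0$ agree. Proposition \ref{prop_beam} therefore gives
\begin{equation} \label{flat_part}
\int_{Z \cap \partial M_{\rm tan}} \abs{v_{\tau,\zeta}}^2 \,dS = O(\tau^{-1}).
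\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_broken}]
In this case $Z \subset \partial M_{\rm tan}$, so $\norm{v_{\tau,\zeta}}_{Z,\tau} \to 0$ for every $\zeta$. Fix $\lambda$. By Corollary \ref{cor_quasimode}, for every $\mu \in \mR$ the quantity
\begin{align*}
J(\tau,\mu) &= \int_{M_0} f_{\lambda} \abs{v_{\tau,\mu+i\lambda}}^2 \,dV_{g_0} \\
 &= \int_{M_0} f_{\lambda}(x') \sum_{p,p' \in F^{-1}(x')} e^{i\mu(t-t')} e^{-\lambda(t+t')} B_{\tau}(p) \overline{B_{\tau}(p')} \,dV_{g_0}
\end{align*}
tends to zero as $\tau \to \infty$. Here $t$ and $t'$ are the time coordinates of $p$ and $p'$. The second expression shows that $J$ is bounded uniformly in $\tau$ and $\mu$.

Integrate $J$ in $\mu$ against the Fej\'er kernel $(1-\cos \eps\mu)/(\pi \eps \mu^2)$. By dominated convergence the result still tends to zero. The effect is to replace $e^{i\mu(t-t')}$ by $(1-\abs{t-t'}/\eps)_+$.

The terms with $p = p'$ contribute
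$$
\int_T (f_{\lambda} \circ F) e^{-2\lambda t} \abs{B_{\tau}}^2 \,dV \longrightarrow \int_0^L e^{-2\lambda t} f_{\lambda}(\gamma(t)) \,dt.
$$
To see this, rescale $y$ by $\tau^{1/2}$. Then use Lemma \ref{lemma_continuity} and the equality $\pi^{-d/2} \abs{a}^2 \int e^{-\im H y \cdot y} \,dy = 1$, which follows from \eqref{odes}.

In any other nonzero term, $p \neq p'$, $\abs{t-t'} < \eps$ and $\abs{y}, \abs{y'} < \eps$. Since $F$ is injective on short pieces of each tube, $p$ and $p'$ lie in different tubes. But $t_j - C\eps \leq t \leq t_{j+1} + C\eps$ on $T_j \cap \{ \abs{y} < \eps \}$. Hence both $t$ and $t'$ are within $(C+1)\eps$ of a reflection time. By \eqref{gauss}, the integral of $\abs{B_{\tau}}^2$ over these times is $O(\eps)$. As the fibers of $F$ have bounded size, all these terms together contribute $O(\eps)$, uniformly in $\tau$.

The left side of \eqref{conclusion} is therefore $O(\eps)$, and $\eps$ can be taken arbitrarily small.
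\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Let $\Sigma = \partial M_+ \cup \partial M_-$. In view of \eqref{flat_part}, the preceding proof applies to a ray $\gamma$ as soon as
\begin{equation} \label{needed}
\int_{\Sigma} \frac{\abs{v_{\tau,\zeta}}^2}{1+\tau\abs{\nu_1}} \,dS \to 0
\end{equation}
for all $\zeta$ and all small $\eps$, along one sequence $\tau \to \infty$. We show that this is true for almost every ray near the given one.

With distances taken in $\hat{M}_0$, define for $p \in M_0$
$$
k_{\tau}(p) = \int_{\Sigma} \frac{\tau^{(d+1)/2} e^{-\sqrt{\tau} \dist(x',p)}}{1+\tau\abs{\nu_1(x)}} \,dS(x).
$$
Since $\nu_1 \neq 0$ on $\Sigma$,
$$
\norm{k_{\tau}}_{L^1(M_0)} \leq C \int_{\Sigma} (1+\tau\abs{\nu_1})^{-1} \,dS \to 0.
$$
If $x' = F(t,y)$ and $\tau$ is large, then $\dist(x',\gamma(t')) \leq C\abs{y} + \tau^{-1/2}$ for all $t'$ in an interval of length $\tau^{-1/2}$. Also $e^{-2\kappa \tau \abs{y}^2} \leq C' e^{-C\sqrt{\tau}\abs{y}}$. So \eqref{gauss} implies
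$$
\abs{v_{\tau,\zeta}(x')}^2 \leq C \int_0^L \tau^{(d+1)/2} e^{-\sqrt{\tau} \dist(x',\gamma(t'))} \,dt'.
$$
The integral in \eqref{needed} is thus at most $C \int_{\gamma} k_{\tau}$, where $C$ depends on $\gamma$ and $\zeta$ but not on $\tau$.

Let $\mathcal{U}$ be a small neighborhood of $\dot{\gamma}(0)$ among the inward unit vectors on $\partial M_0$. By transversality, each $\xi \in \mathcal{U}$ generates a nontangential broken ray $\gamma_{\xi}$ with $N$ reflections and endpoints on $E$. The initial vector of its $j$th segment depends diffeomorphically on $\xi$, since the ray can be run backwards. Santal\'o's formula \cite[Chapter VII]{Ch}, applied to each segment, gives
$$
\int_{\mathcal{U}} \Big( \int_{\gamma_{\xi}} k_{\tau} \Big) \,d\xi \leq C \norm{k_{\tau}}_{L^1(M_0)} \to 0.
$$
Along some sequence $\tau \to \infty$ we then have $\int_{\gamma_{\xi}} k_{\tau} \to 0$ for almost every $\xi$. For these $\xi$, \eqref{needed} and hence \eqref{conclusion} hold for $\gamma_{\xi}$. By Lemma \ref{lemma_continuity} the integral in \eqref{conclusion} is continuous in $\xi$, so it vanishes for $\gamma$ as well.
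\end{proof}

\end{document}
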